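\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[A short proof of doubling and the Poincar\'e inequality]{A short proof of volume doubling and the Poincar\'e inequality under a sub-Riemannian curvature-dimension inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a symmetric, locally subelliptic diffusion operator which satisfies the generalized curvature-dimension inequality with a nonnegative curvature parameter. Baudoin, Bonnefont and Garofalo proved that the volume doubling property and the Poincar\'e inequality then hold on all balls. We give a short proof which starts from the curvature-dimension inequality and assumes none of its consequences. The main point is that the Poincar\'e inequality follows from the Caccioppoli inequality for the truncated heat flow of a set, with the function to be estimated in place of the cutoff. No Gaussian bounds, small time asymptotics, boundary value problems or covering lemmas are needed.
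\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Much of the analysis on a metric measure space rests on two estimates. The \emph{doubling condition} compares the measure of a ball with that of its double, and the \emph{Poincar\'e inequality} bounds the variance of a function on a ball by its energy. On a complete Riemannian manifold with Ric $\ge 0$ the first comes from the Bishop-Gromov theorem, and the second is due to Buser \cite{Bu}. Baudoin, Bonnefont and Garofalo \cite{BBG} established both in a sub-Riemannian setting which includes the complete Sasakian manifolds of nonnegative horizontal Ricci curvature. Our aim is to give a short and self-contained proof of their theorem.

The setting is as follows. Let $\M$ be a smooth connected manifold with a smooth measure $\mu$. Let $L$ be a second-order diffusion operator with smooth real coefficients, locally subelliptic in the sense of \cite{FP}, with $L1=0$, and symmetric and nonpositive on $C_0^\infty(\M)\subset L^2(\mu)$. Its carr\'e du champ and its distance are
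\[
\Gamma(f,g)=\tfrac12\big(L(fg)-fLg-gLf\big),
\]
\begin{equation}\label{di}
d(x,y)=\sup\big\{|f(x)-f(y)| : f\in C^\infty(\M),\ \Gamma(f)\le 1\big\}.
\end{equation}
Here $\Gamma(f)=\Gamma(f,f)$, and other bilinear forms are abbreviated in the same way. We are also given a symmetric first-order differential bilinear form $\Gamma^Z$, obeying the Leibniz rule, with $\Gamma^Z(f)\ge0$. Set
\[
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad
\Gamma_2^Z(f)=\tfrac12L\Gamma^Z(f)-\Gamma^Z(f,Lf).
\]

\begin{definition}[Baudoin and Garofalo \cite{BG}]
Let $\rho_1\in\R$, $\rho_2>0$, $\kappa\ge0$, $m>0$. The \emph{generalized curvature-dimension inequality} $\mathrm{CD}(\rho_1,\rho_2,\kappa,m)$ is the requirement that, for all $f\in C^\infty(\M)$ and $\nu>0$,
\begin{equation}\label{cdi}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\frac1m(Lf)^2+\Big(\rho_1-\frac\kappa\nu\Big)\Gamma(f)+\rho_2\Gamma^Z(f).
\end{equation}
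\end{definition}

We keep the standing hypotheses of \cite{BBG}, in which $P_t=e^{tL}$ is the heat semigroup.
\begin{itemize}
\item[(H.1)] There are $h_k\in C_0^\infty(\M)$ with $h_k\nearrow1$ and $\|\Gamma(h_k)\|_\infty+\|\Gamma^Z(h_k)\|_\infty\to0$.
\item[(H.2)] $\Gamma(f,\Gamma^Z(f))=\Gamma^Z(f,\Gamma(f))$ for all $f\in C^\infty(\M)$.
\item[(H.3)] $P_t1=1$, and for $g\in C_0^\infty(\M)$ the functions $\Gamma(P_tg)$ and $\Gamma^Z(P_tg)$ are bounded on $\M\times[0,T]$ for each $T>0$.
\item[(H.4)] Any two points are joined by a subunit curve.
\item[(H.5)] $(\M,d)$ is complete.
\end{itemize}

For an open ball $B=B(x,r)$ we write $\lambda B=B(x,\lambda r)$ and $f_B=\mu(B)^{-1}\int_Bf\,d\mu$. The main result of \cite{BBG} is the following.

\begin{theorem}\label{T:main}
Assume \emph{(H.1)-(H.5)} and $\mathrm{CD}(\rho_1,\rho_2,\kappa,m)$ with $\rho_1\ge0$. There are constants $C_d,C_p>0$, depending only on $m$ and $\kappa/\rho_2$, such that for every ball $B=B(x,r)$ and every $f\in C^1(\overline B)$,
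\begin{equation}\label{dc}
\mu(2B)\le C_d\,\mu(B),
\end{equation}
\begin{equation}\label{pi}
\int_B|f-f_B|^2d\mu\le C_p\,r^2\int_B\Gamma(f)\,d\mu.
\end{equation}
\end{theorem}

As noted in \cite{BBG}, the parabolic Harnack inequality and two-sided Gaussian bounds follow from \eqref{dc} and \eqref{pi} by general theory \cite{St}.

Let us recall the earlier proofs. In \cite{BBG} an entropy inequality from \cite{BG} is turned into a dimensional reverse logarithmic Sobolev inequality, and then into a nonlinear differential inequality for $\sqrt{-\ln P_tf}$. Together with the small time asymptotics of Hino and Ram\'irez \cite{HR} and the Harnack inequality of \cite{BG}, this gives \eqref{dc}. For \eqref{pi} three further results are invoked: the Gaussian upper bound of \cite{BG}, the Kusuoka-Stroock argument \cite{KS}, which goes through heat kernels with boundary conditions, and Jerison's Whitney covering argument \cite{J}.

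The closest work is the recent paper of Baudoin and Yang \cite{BY}. They show that, on a strongly local Dirichlet space, a Li-Yau inequality alone implies doubling and the $(p,p)$-Poincar\'e inequalities for all $p\ge1$. With the Li-Yau inequality of \cite{BG}, this contains Theorem \ref{T:main} and much more. Their Section 3 treats in turn integrated gradient estimates, first moments and volume growth, Gaussian bounds, and Poincar\'e inequalities. The passage from the Li-Yau inequality to doubling through a first moment, which we use in Section \ref{S:dc}, should therefore be credited to \cite{BY}; the moment estimate itself goes back to Nash \cite{N}. (Our comparison is with the statements and the plan of \cite{BY}, not with the details of its proofs.) On graphs, Guo, Huang and Huang \cite{GHH} also pass from a first moment bound to a Poincar\'e inequality, by means of exit times and a Markov chain confined to a finite set.

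Our main simplification lies in the proof of \eqref{pi}. It requires no pointwise upper bound on the heat kernel and no semigroup other than $P_t$. We use instead the Caccioppoli inequality
\begin{equation}\label{cacc}
\frac d{dt}\int_\M\phi^2w_+^2\,d\mu\le2\int_\M w_+^2\,\Gamma(\phi)\,d\mu
\end{equation}
for subsolutions $w$ of the heat equation. Usually $w$ is the unknown and $\phi$ is a cutoff. We exchange these roles and take
\[
\phi=(f-a)_+,\qquad w=P_t\one_E-\delta,\qquad E=B\cap\{f\le a\},
\]
where $a$ is a median of $f$ on $B$ and $\delta$ is a small constant. At time $0$ the product $\phi w_+$ vanishes. At a time of order $r^2$ we have $w\ge\delta$ on $B$, and until then $w_+$ is supported in a fixed multiple of $B$. Integrating \eqref{cacc} thus gives the Poincar\'e inequality with a larger ball on the right. To return to the same ball we use a chain of balls, as in Haj\l asz and Koskela \cite{HK}, and sum a geometric series in $L^2$.

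The inequality \eqref{cacc} also yields the maximum principle needed for the Li-Yau inequality. This allows us to include a full proof of the latter in Section \ref{S:ly}. The only results we quote are the basic facts of Section \ref{SS:frame}, which do not involve curvature.

\section{The Li-Yau inequality for the heat semigroup}\label{S:ly}

\subsection{Framework}\label{SS:frame}

The assumptions of Theorem \ref{T:main} are in force from now on. We use the following standard properties of $d$ and $P_t$; see \cite{BG} and \cite[Section 2]{BBG}.

The distance $d$ induces the topology of $\M$ \cite{FP}, and $d(x,y)$ is the infimum of the numbers $\ell$ for which a subunit curve $\gamma:[0,\ell]\to\M$ joins $x$ to $y$ \cite[Lemma 5.43]{CKS}. A subunit curve satisfies $|(f\circ\gamma)'|\le\sqrt{\Gamma(f)}\circ\gamma$ a.e.\ for smooth $f$, and so is $1$-Lipschitz for $d$. By (H.5) and the Hopf-Rinow theorem, balls are relatively compact. In particular $0<\mu(B)<\infty$.

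The operators $P_t$ form a strongly continuous contraction semigroup on $L^2(\mu)$, with a smooth, positive, symmetric kernel $p(x,y,t)$. For $g\in L^2(\mu)$ the function $P_tg$ is a smooth solution of $\p_tu=Lu$ on $\M\times(0,\infty)$. For $g\in C_0^\infty(\M)$ we have $LP_tg=P_tLg$. By symmetry and $P_t1=1$, the operator $P_t$ preserves the integral of an integrable function.

A Lipschitz function will mean one which is locally Lipschitz in coordinates. If $\phi$ is Lipschitz with compact support and $w$ is smooth, then $\int\phi Lw\,d\mu=-\int\Gamma(\phi,w)\,d\mu$. Integrals without a domain are over $\M$.

\subsection{Preliminary results}

Both results of this subsection are classical in substance; see \cite{Gr} for the Riemannian theory. By a \emph{subsolution} we mean a smooth function $w$ on $\M\times(0,T]$ with $\p_tw\le Lw$.

\begin{lemma}[Caccioppoli inequality]\label{L:cacc}
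Let $w$ be a subsolution, and let $\phi$ be a compactly supported Lipschitz function such that $\|\phi\,w_+(\cdot,t)\|_2\to0$ as $t\to0$. Then
\[
\int\phi^2w_+(\cdot,T)^2d\mu\le2\int_0^T\!\!\int w_+^2\,\Gamma(\phi)\,d\mu\,dt.
\]
\end{lemma}

\begin{proof}
Almost everywhere, $\Gamma(\phi^2w_+,w)=\Gamma(\phi w_+)-w_+^2\Gamma(\phi)\ge-w_+^2\Gamma(\phi)$. Hence
\[
\frac d{dt}\int\phi^2w_+^2\,d\mu\le2\int\phi^2w_+Lw\,d\mu=-2\int\Gamma(\phi^2w_+,w)\,d\mu\le2\int w_+^2\,\Gamma(\phi)\,d\mu,
\]
and we integrate in $t$.
\end{proof}

\begin{corollary}[Maximum principle]\label{C:max}
If $F$ is a subsolution and $F\le Kt$ for some constant $K>0$, then $F(\cdot,T)\le0$.
\end{corollary}

\begin{proof}
Fix $k$ and consider the subsolution $w=F-KT(1-P_th_k)$. We have both $w\le Kt$ and $w\le KT\,P_th_k$. The first bound allows us to apply Lemma \ref{L:cacc} with $\phi=h_j$, and the second then gives
\[
\int h_j^2\,w_+(\cdot,T)^2d\mu\le2K^2T^3\|h_k\|_2^2\,\|\Gamma(h_j)\|_\infty.
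\]
Letting $j\to\infty$ we find $w(\cdot,T)\le0$, that is, $F(\cdot,T)\le KT(1-P_Th_k)$. As $k\to\infty$ the right-hand side tends to $KT(1-P_T1)=0$.
\end{proof}

\subsection{The Li-Yau and Harnack inequalities}

Set
\[
\alpha=1+\frac{3\kappa}{2\rho_2},\qquad\beta=\frac{m\alpha^2}2.
\]
The next inequality, and the weights $t^2$, $t^3$ in its proof, are from \cite{BG}, which builds on \cite{BBBQ}. This is the only place where \eqref{cdi} and $\Gamma^Z$ are used.

\begin{proposition}\label{P:ly}
Let $g\in C_0^\infty(\M)$, $g\ge0$, $g\not\equiv0$. For all $t>0$,
\begin{equation}\label{ly}
\frac{\Gamma(P_tg)}{P_tg}\le\alpha\,LP_tg+\frac\beta t\,P_tg.
\end{equation}
\end{proposition}

\begin{proof}
Let $\ve>0$, $u=P_tg+\ve$ and $v=\ln u$, so that $\p_tv=Lu/u=Lv+\Gamma(v)$. For any smooth function $q$ of $(x,t)$,
\[
(L-\p_t)(uq)=u\big(Lq+2\Gamma(v,q)-\p_tq\big).
\]
Since $\p_t\Gamma^Z(v)=2\Gamma^Z(v,Lv)+2\Gamma^Z(v,\Gamma(v))$, and similarly for $\Gamma$, this gives
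\[
(L-\p_t)\big(u\Gamma(v)\big)=2u\Gamma_2(v),\qquad(L-\p_t)\big(u\Gamma^Z(v)\big)=2u\Gamma^Z_2(v),
\]
where the second identity uses (H.2). Define
\[
F=t^2u\Gamma(v)+\frac{2\rho_2}3t^3u\Gamma^Z(v)-\alpha t^2Lu-\beta tu.
\]
Applying \eqref{cdi} with $\nu=2\rho_2t/3$ and $\rho_1\ge0$, we obtain
\begin{align*}
\frac{(L-\p_t)F}u&=2t^2\big(\Gamma_2(v)+\nu\Gamma_2^Z(v)\big)-2t\Gamma(v)-2\rho_2t^2\Gamma^Z(v)+2\alpha t\frac{Lu}u+\beta\\
&\ge\frac{2t^2}m(Lv)^2-2\alpha t\,\Gamma(v)+2\alpha t\big(Lv+\Gamma(v)\big)+\beta\\
&=\frac2m\Big(tLv+\frac{m\alpha}2\Big)^2\ge0.
\end{align*}
Thus $F$ is a subsolution. Since $u\ge\ve$ and $|Lu|\le\|Lg\|_\infty$, (H.3) shows that for each $T$ there is $K$ with $F\le Kt$ on $\M\times(0,T]$. By Corollary \ref{C:max}, $F\le0$. We drop the term containing $\Gamma^Z$, divide by $t^2$ and let $\ve\to0$.
\end{proof}

As in Li and Yau \cite{LY}, integration along curves gives a Harnack inequality.

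\begin{corollary}\label{C:harnack}
For all $x,y,z\in\M$ and $t>0$,
\[
p(x,z,t)\le2^{\beta/\alpha}\exp\Big(\frac{\alpha\,d(x,y)^2}{4t}\Big)\,p(y,z,2t).
\]
\end{corollary}

\begin{proof}
Let $v(\cdot,s)=\ln P_sg$, with $g$ as above. Take a subunit curve from $x$ to $y$ defined on $[0,\ell]$, and reparametrize it affinely as $\gamma:[t,2t]\to\M$. By \eqref{ly}, for a.e.\ $s$,
\[
\frac d{ds}v(\gamma(s),s)\ge\frac{\Gamma(v)}\alpha-\frac\beta{\alpha s}-\frac\ell t\sqrt{\Gamma(v)}\ge-\frac\beta{\alpha s}-\frac{\alpha\ell^2}{4t^2}.
\]
Integrating and letting $\ell\to d(x,y)$, we get $P_tg(x)\le2^{\beta/\alpha}e^{\alpha d(x,y)^2/(4t)}P_{2t}g(y)$. The claim follows because $g\ge0$ is arbitrary and $p$ is continuous.
\end{proof}

\section{Volume doubling property}\label{S:dc}

In this section we prove the following lower bound for the heat kernel.

\begin{theorem}\label{T:lower}
Let $c=\frac12\,4^{-\beta/\alpha}e^{-34\alpha\beta}$. For every ball $B=B(x,r)$, with $T=r^2/(4\beta)$,
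\begin{equation}\label{lower}
p(y,z,T)\ge\frac c{\mu(B)},\qquad y,z\in2B.
\end{equation}
Consequently \eqref{dc} holds with $C_d=1/c$.
\end{theorem}

We first bound the amount of heat which leaves a ball. This is the first moment argument mentioned in the introduction \cite{N}, \cite{BY}.

\begin{proposition}\label{P:tail}
For all $x\in\M$ and $r,t>0$,
\[
P_t\one_{B(x,r)^c}(x)\le\frac{2\sqrt{\beta t}}r.
\]
\end{proposition}

\begin{proof}
Let $g\in C_0^\infty(\M)$ with $g\ge0$ and $\int g\,d\mu=1$. Then $\int P_sg\,d\mu=1$ and $\int LP_sg\,d\mu=\int Lg\,d\mu=0$. By the Cauchy-Schwarz inequality and \eqref{ly},
\[
\int\sqrt{\Gamma(P_sg)}\,d\mu\le\Big(\int\frac{\Gamma(P_sg)}{P_sg}\,d\mu\Big)^{1/2}\le\sqrt{\frac\beta s}.
\]
If $\phi$ is Lipschitz with compact support and $\Gamma(\phi)\le1$ a.e., it follows that
\[
\int(\phi-P_t\phi)\,g\,d\mu=\int\phi\,(g-P_tg)\,d\mu=\int_0^t\!\!\int\Gamma(\phi,P_sg)\,d\mu\,ds\le2\sqrt{\beta t}.
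\]
As $g$ is arbitrary, $\phi-P_t\phi\le2\sqrt{\beta t}$ everywhere.

We apply this to a substitute for $(r-d(x,\cdot))_+$ which is Lipschitz in coordinates. Let $B=B(x,r)$ and $0<r'<r$. By \eqref{di}, the compact set $\p B$ is covered by finitely many open sets $\{f_i>r'\}$, where $f_i$ is smooth, $f_i(x)=0$ and $\Gamma(f_i)\le1$. The function
\[
\phi=\one_B\cdot\big(r'-\max(0,f_1,\dots,f_N)\big)_+
\]
vanishes near $\p B$, so it is Lipschitz with compact support and $\Gamma(\phi)\le1$ a.e. Since $\phi(x)=r'$ and $\phi\le r'\one_B$,
\[
r'P_t\one_{B^c}(x)=r'-r'P_t\one_B(x)\le\phi(x)-P_t\phi(x)\le2\sqrt{\beta t}.
\]
Now let $r'\to r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
Let $t=T/4=r^2/(16\beta)$. By Proposition \ref{P:tail}, $P_t\one_B(x)\ge\frac12$, so some $x'\in B$ satisfies $p(x,x',t)\ge1/(2\mu(B))$. For $y,z\in2B$ we have $d(x,y)<2r$ and $d(x',z)<3r$. Corollary \ref{C:harnack}, used once in each variable, gives
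\[
p(x,x',t)\le2^{\beta/\alpha}e^{16\alpha\beta}p(y,x',2t)\le4^{\beta/\alpha}e^{34\alpha\beta}p(y,z,4t).
\]
This proves \eqref{lower}. Integrating \eqref{lower} over $z\in2B$ yields $1\ge c\,\mu(2B)/\mu(B)$.
\end{proof}

\section{Poincar\'e inequality}\label{S:pi}

It remains to prove \eqref{pi}. With $c$ as in Theorem \ref{T:lower}, set
\[
\delta=\frac c4,\qquad\lambda=2+\frac1\delta.
\]

\subsection{The inequality with a larger ball}

\begin{theorem}\label{T:weak}
For every ball $B=B(x,r)$ and every $f\in C^1(\lambda B)$,
\[
\int_B|f-f_B|^2d\mu\le\frac{r^2}{2\beta\delta^2}\int_{\lambda B}\Gamma(f)\,d\mu.
\]
\end{theorem}

\begin{proof}
Subtracting a median, we may assume that $B\cap\{f\le0\}$ and $B\cap\{f\ge0\}$ both have measure at least $\mu(B)/2$. Let
\[
E=B\cap\{f\le0\},\qquad w=P_t\one_E-\delta,\qquad0<t\le T=\frac{r^2}{4\beta}.
\]
By \eqref{lower}, $P_T\one_E\ge c/2=2\delta$ on $B$. Thus
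\begin{equation}\label{in}
w(\cdot,T)\ge\delta\quad\text{on }B.
\end{equation}
If $y\notin(\lambda-1)B$, then $E\subset B(y,r/\delta)^c$, and Proposition \ref{P:tail} gives $P_t\one_E(y)\le2\delta\sqrt{\beta T}/r=\delta$. Since also $w\le1$,
\begin{equation}\label{out}
w_+\le\one_{(\lambda-1)B}\quad\text{for }0<t\le T.
\end{equation}

Choose a nonnegative $\chi\in C_0^\infty(\lambda B)$ equal to $1$ on $(\lambda-1)B$, and let $\phi=\chi f_+$. As $t\to0$ we have $0\le\phi w_+\le\phi P_t\one_E\to\phi\one_E=0$ in $L^2(\mu)$. Lemma \ref{L:cacc} therefore applies, and with \eqref{in} and \eqref{out} it gives
\[
\delta^2\int_Bf_+^2\,d\mu\le2T\int_{(\lambda-1)B}\Gamma(f_+)\,d\mu.
\]
Adding the same inequality for $-f$, we obtain $\delta^2\int_Bf^2d\mu\le2T\int_{\lambda B}\Gamma(f)\,d\mu$. Finally, $\int_B|f-f_B|^2d\mu\le\int_Bf^2d\mu$.
\end{proof}

\subsection{The inequality with the same ball}

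\begin{proof}[Proof of Theorem \ref{T:main}]
We have already proved \eqref{dc}. Below, $C$ denotes constants depending only on $\alpha$ and $\beta$, hence only on $m$ and $\kappa/\rho_2$. Let $B=B(x,r)$ and $f\in C^1(\overline B)$. For $s>0$ put
\[
G_s(y)=\frac1{\mu(B(y,s))}\int_{B\cap B(y,s)}\Gamma(f)\,d\mu.
\]
When $d(y,z)<s$, \eqref{dc} gives $\mu(B(z,s))\le C_d\,\mu(B(y,s))$. By Fubini's theorem,
\begin{equation}\label{fub}
\int G_s\,d\mu\le C_d\int_B\Gamma(f)\,d\mu\qquad\text{for every }s>0.
\end{equation}

Fix $y\in B$. Since $d(x,y)<r$, there is a curve $\gamma:[0,r]\to\M$, $1$-Lipschitz for $d$, with $\gamma(0)=y$ and $\gamma(r)=x$. For $j\ge0$ define
\[
s_j=\Big(1-\frac1{2\lambda}\Big)^jr,\qquad B_j=B\Big(\gamma(s_j),\frac{s_j}{2\lambda}\Big).
\]
The point $\gamma(s_j)$ lies within $r-s_j$ of $x$, within $s_j$ of $y$, and within $s_j/(2\lambda)$ of $\gamma(s_{j+1})$. Also $s_j\le2s_{j+1}$. Hence, for $i\in\{j,j+1\}$,
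\[
B_i\subset2B_j,\qquad2\lambda B_j\subset B\cap B(y,2s_j),\qquad B(y,2s_j)\subset12\lambda B_i.
\]
By the last inclusion and \eqref{dc}, $\mu(B(y,2s_j))\le C\mu(B_i)$. The first two inclusions and Theorem \ref{T:weak}, applied to $2B_j$, then give
\[
|f_{B_i}-f_{2B_j}|^2\le\frac1{\mu(B_i)}\int_{2B_j}|f-f_{2B_j}|^2d\mu\le Cs_j^2\,G_{2s_j}(y),\qquad i\in\{j,j+1\}.
\]
Since $f$ is continuous, $f_{B_j}\to f(y)$, and so
\[
|f(y)-f_{B_0}|\le\sum_{j\ge0}|f_{B_{j+1}}-f_{B_j}|\le C\sum_{j\ge0}s_j\sqrt{G_{2s_j}(y)}.
\]
Neither the ball $B_0=B(x,r/(2\lambda))$ nor the numbers $s_j$ depend on $y$ or on $\gamma$. We may therefore take $L^2(B)$ norms of the first and last members. By Minkowski's inequality, \eqref{fub} and $\sum_js_j=2\lambda r$,
\[
\|f-f_B\|_{L^2(B)}\le\|f-f_{B_0}\|_{L^2(B)}\le C\sum_{j\ge0}s_j\Big(\int G_{2s_j}\,d\mu\Big)^{1/2}\le Cr\Big(\int_B\Gamma(f)\,d\mu\Big)^{1/2}.
\]
This is \eqref{pi}.
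\end{proof}

\end{document}
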